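\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
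\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cInd}{c-Ind}

\title{Derived mod~$p$ Bernstein centres of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a $p$-adic reductive group with centre $Z$. We show that the Hochschild cohomology of the category of smooth mod~$p$ representations of $G$ with fixed central character equals the cohomology of $G/Z$ below an explicit degree. The bound is optimal for $\GL_2$ and for division algebras, and equality holds in all degrees only for tori.
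\end{abstract}

\maketitle

\section{Introduction.}
Throughout, $F$ is a finite extension of $\bQ_p$, $\bG$ is a connected reductive group over $F$, and $k$ is a field of characteristic $p$. Put $G=\bG(F)$, let $Z$ be its centre, and let $\mA$ be the category of smooth $k[G]$-representations on which $Z$ acts through a given smooth character $\zeta:Z\to k^\times$. The \emph{derived centre} of $\mA$ is its Hochschild cohomology $\mZ^*=HH^*(\mA)$ in the sense of Lowen and Van den Bergh. It is the Hochschild cohomology of the category of injective objects of $\mA$, or equivalently of the differential graded bounded derived category \cite[Theorems~6.1 and~6.6]{LV}. The ring $\mZ^0$ is the centre of $\mA$, and $\mZ^2$ classifies the first-order deformations of $\mA$ \cite[Theorem~3.1]{LV}. Tensoring with representations of $G/Z$ gives a map from continuous cohomology
\[
c:H^*(G/Z,k)\to\mZ^*,
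\]
made explicit in section~\ref{distributions}. Its source is finite-dimensional in each degree.

Write $\bG^{\ad}=\prod_j\Res_{F_j/F}\bG_j$ with each $\bG_j$ absolutely simple. If $\bG_j$ is isotropic, define $r_j$ in terms of its absolute type:
\begin{equation}\label{table}
\begin{array}{c|ccccccc}
\text{type}&A_l,\ B_l,\ C_l&D_l&E_6&E_7&E_8&F_4&G_2\\ \hline
r_j&2l&4l-6&22&34&58&16&6
\end{array}
\end{equation}
If $\bG_j$ is anisotropic then it is $\PGL_1(D)$ for a central division algebra $D$ over $F_j$ \cite[Theorem~6.5]{PR}. We then put $r_j=e^2(1-1/q)$, where $e$ is the degree of $D$ and $q$ is the least prime factor of $e$. Let
\[
r=\min_j\,[F_j:\bQ_p]\,r_j,
\]
with $r=\infty$ for a torus. When each $\bG_j$ is split or anisotropic, $r$ is the least dimension over $\bQ_p$ of a nontrivial conjugacy class in $\bG^{\ad}(F)$. For example $r=2(n-1)[F:\bQ_p]$ for $\GL_n(F)$ with $n\geq2$.

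\begin{thm}\label{maintheorem}
Let $d$ be the dimension of $G/Z$ over $\bQ_p$.
\begin{enumerate}
\item The map $c$ is bijective in degrees less than $r$ and injective in degree $r$. In particular $\mZ^0=k$.
\item If the minimum defining $r$ is attained by a factor which is anisotropic or of type $A_1$, then $\mZ^r$ has uncountable dimension.
\item If $\bG$ is not a torus then $\mZ^d$ has uncountable dimension. Hence $c$ is an isomorphism if and only if $\bG$ is a torus.
\item If $G/Z$ has no element of order $p$, then $\mZ^*$ is a local ring with residue field $k$ and nilpotent maximal ideal.
\end{enumerate}
Part (1) also holds for the category of all smooth $k[G]$-representations, with $H^*(G,\widehat{k[Z]})$ as the source of $c$. Here $\widehat{k[Z]}=\varprojlim k[Z/Z']$, where $Z'$ runs over the compact open subgroups of $Z$.
\end{thm}

Now $r=2$ if some $\bG_j$ has type $A_1$ with $F_j=\bQ_p$, and $r\geq4$ otherwise. So the theorem separates $\GL_2(\bQ_p)$ and its relatives from all other groups.

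\begin{corollary}
The space $\mZ^2$ of first-order deformations of $\mA$ is infinite-dimensional if and only if some $\bG_j$ has type $A_1$ and $F_j=\bQ_p$. If there is no such factor then $\mZ^i=H^i(G/Z,k)$ for $i\leq3$.
\end{corollary}

For instance, let $G=\SL_n(F)$ and assume that $F$ has no primitive $p$-th root of unity. Then $Z$ has order prime to $p$, and $H^2(G,k)=\Hom(\mu(F),k)=0$ by \cite{Moore}. Thus $\mA$ has no nontrivial first-order deformation, except when $G=\SL_2(\bQ_p)$.

\subsection{The work of Dotto, Ardakov, Schneider and Sorensen.}
For split semisimple groups with connected Dynkin diagram and $k=\overline{\mathbb{F}}_p$, Dotto \cite{Dotto} showed that $\mZ^0$ is local and that its maximal ideal acts locally nilpotently. Ardakov and Schneider \cite[Theorem~1.1]{AS} proved that the centre of the category of all smooth representations is $\widehat{k[Z]}$, for a class of groups much larger than ours. The degree zero case of theorem~\ref{maintheorem}(1) is their theorem, together with its variant for a fixed central character. More recently, Schneider and Sorensen \cite{SScentre} determined the graded centre of the compact objects in the derived category, modulo locally nilpotent elements. They applied this to a question of Harris \cite{Harris} on the degree zero Hochschild cohomology of the derived Hecke algebra. We know of no earlier computation of $\mZ^i$ for $i>0$ when $\bG$ is not a torus.

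Our starting point is a derived form of the reduction in \cite{AS} to invariants of a profinite group acting by conjugation on distributions. The use of Lazard's theorem to make transition maps vanish has precedents in the study of smooth duality and smooth induction \cite{Kohlhaase,Sorensen,SSinduction}. The classes in parts (2) and (3) are built from mod~$p$ analogues of the higher orbital integrals which appear in the Hochschild homology of complex Hecke algebras \cite{BB,Nistor}.

\subsection{Remarks on the range of degrees.}
The obvious derived analogue of the theorem of Ardakov and Schneider would say that $c$ is always an isomorphism. Part (3) shows that this is false for every nonabelian $G$. Part (2) gives the exact degree in which it first fails for $\GL_2(F)$, $\SL_2(F)$ and $D^\times$, among others. For the groups not covered by part (2) we only show that this degree lies between $r$ and $d$, and we do not claim that it equals $r$. Our arguments use that $G$ is a $p$-adic Lie group, and so they do not apply to local fields of characteristic $p$.

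\subsection{The case of $\GL_2(\bQ_p)$.}
Here $r=2$ and $d=3$. For odd $p$ the theorem says that $\mZ^0=k$, that $\mZ^1=0$, and that $\mZ^2$ and $\mZ^3$ have uncountable dimension. We outline the argument in degrees at most two, taking $\zeta=1$ and $\Gamma=\PGL_2(\bQ_p)$.

Let $U\supset U_1\supset\cdots$ be small congruence subgroups. The first step identifies $\mZ^*$ with the cohomology of $\Gamma$ acting by conjugation on $\mD=\varprojlim k[\Gamma/U_n]$. The cohomology of $U$ acting on $k[\Gamma/U_n]$ is a sum over orbits of the cohomology of the stabilizers $S_n(g)$, and the transition maps are corestrictions. Each $H^*(S_n(g),k)$ is an exterior algebra. It follows that corestriction vanishes in degree $i$ once $\Ad(g)-1$ has more than $i$ elementary divisors which are not too close to zero.

For $g\neq1$ the operator $\Ad(g)-1$ has rank two. Since $\Gamma$ is not compact, we also need the second elementary divisor to stay away from zero as $g$ goes to infinity. For example, if $g=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $|b|>1$, the nonzero elementary divisors are $b^2$ and $2$. For a general group we obtain the required uniformity from the wonderful compactification. Consequently only the identity coset contributes in degrees zero and one.

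In degree two, each regular elliptic conjugacy class carries a cohomology class with coefficients in the space of all distributions. The conjugacy class is not compact, whereas elements of $\mD$ have finite support modulo each $U_n$. However, two nearby elliptic classes become indistinguishable modulo $U_n$ outside a compact set. The difference of the two cohomology classes then satisfies the support condition, and this is the source of the large space $\mZ^2$.

\section{Preliminaries.}
To treat both categories at once, let $Z_0$ be either $Z$ or the trivial group, and put $\Gamma=G/Z_0$. From now on $\mA$ consists of the smooth representations on which $Z_0$ acts by $\zeta$, and $d=\dim\Gamma$. Dimensions of $p$-adic manifolds are taken over $\bQ_p$. The group $G/Z$ is open and of finite index in $\bG^{\ad}(F)$.

\subsection{Uniform subgroups.}\label{uniform}
Fix a closed embedding $\Gamma\subset\GL_N(\bQ_p)$, so that $\exp$ and $\log$ are given by power series and commute with conjugation. Fix a lattice $L$ in $\Lie\Gamma$, contained in $p^2M_N(\bZ_p)$, with $[L,L]\subset p^2L$. We take it so small that $\exp L$ lies in the image of an open pro-$p$ subgroup $U'$ of $G$.

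If $\Lambda\subset L$ is an open sublattice with $[\Lambda,\Lambda]\subset p^2\Lambda$, then $S=\exp\Lambda$ is a uniform open subgroup of $\Gamma$. Its subgroups $\exp(p^n\Lambda)$ are normal, and their cosets are the sets $\exp(X+p^n\Lambda)$ \cite[Sections~4.3 and~9.4]{DDMS}. By Lazard's theorem \cite[V.2.2.6.3, V.2.2.7.2]{Lazard},
\begin{equation}\label{exterior}
H^*(S,k)={\textstyle\bigwedge^*}H^1(S,k),\qquad H^1(S,k)=\Hom(\Lambda/p\Lambda,k),
\end{equation}
where the second identification is composition with $\exp$.

Put $U_n=\exp(p^nL)$ and $U=U_0$, and let $\tilde U_n$ be the preimage of $U_n$ in $G$. Since $L$ may be replaced by $p^jL$, whatever we prove about $U$ holds for every $U_j$. A smooth $k^\times$-valued character of a pro-$p$ group is trivial. Hence $\zeta$ extends from $Z_0$ to a character of $Z_0U'$ which is trivial on $U'$, and which we also call $\zeta$. After twisting by $\zeta^{-1}$, the group $U$ acts on every object of $\mA$.

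\subsection{Continuous cohomology.}
A topological $\Gamma$-module is a topological vector space over the discrete field $k$ with a continuous linear action of $\Gamma$. Cohomology is computed with continuous cochains, and $C(X,M)$ denotes the continuous maps from $X$ to $M$. If $K$ is a compact group and $M=\varprojlim M_n$ is the limit of a surjective system of smooth $K$-representations, there is an exact sequence
\begin{equation}\label{Milnor}
0\to{\varprojlim}^1H^{i-1}(K,M_n)\to H^i(K,M)\to\varprojlim H^i(K,M_n)\to0.
\end{equation}
For a topological $\Gamma$-module $M$ put $\mH^b(M)=\varinjlim_KH^b(K,M)$, the limit being over open subgroups.

\begin{lemma}\label{smoothvectors}
There is a spectral sequence $H^a(\Gamma,\mH^b(M))\Rightarrow H^{a+b}(\Gamma,M)$. If $\mH^b(M)=0$ for $b<i$, then for every open subgroup $K\subset\Gamma$ we have $H^b(K,M)=0$ for $b<i$, and $H^i(K,M)=\mH^i(M)^K$.
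\end{lemma}
\begin{proof}
Let $R^m(M)$ be the space of smooth vectors in $C(\Gamma^{m+1},M)$ for the diagonal action. With the homogeneous differential these form a complex. For a smooth representation $V$, setting the first variable equal to $1$ gives
\begin{equation}\label{cofree}
\Hom_\Gamma(V,R^m(M))=\Hom_k(V,C(\Gamma^m,M)),
\end{equation}
so $R^m(M)$ is injective. If $K$ is open there is a continuous $K$-equivariant retraction $\Gamma\to K$, and therefore $R^\bullet(M)^K$ computes $H^*(K,M)$. Passing to the limit, the cohomology of $R^\bullet(M)$ is $\mH^*(M)$. If $M$ is smooth, this shows that $R^\bullet(M)$ is an injective resolution, so that continuous cohomology agrees with $\Ext^*(k,M)$ (compare \cite{Fust}). Both claims now follow from the hypercohomology spectral sequences of $R^\bullet(M)$.
\end{proof}

\subsection{Poincar\'e duality.}\label{duality}
A torsion-free compact $p$-adic Lie group $S$ of dimension $h$ is a pro-$p$ Poincar\'e group of dimension $h$ \cite{Lazard,Serre}. In particular $H^h(S,k)$ is a line, and corestriction from an open subgroup is bijective in degree $h$. So for any $p$-adic Lie group $H$ of dimension $h$ we can choose isomorphisms $\tr_S:H^h(S,k)\to k$, for all torsion-free compact open $S\subset H$, compatibly with corestriction. If $H$ is open in the group of $F$-points of a connected reductive group, these traces are invariant under conjugation by $H$. Indeed the duality character of $H$ is trivial, since $\det\Ad=1$ (see \cite[Section~5]{Kohlhaase} and \cite[Section~2]{SSduals}).

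Let $W$ be a smooth $\Gamma$-representation of countable dimension, and give its dual $W^*$ the weak topology. For a torsion-free compact open $K\subset\Gamma$, cup product and trace give
\begin{equation}\label{PD}
H^i(K,W^*)=H^{d-i}(K,W)^*.
\end{equation}
This follows from the finite-dimensional case and \eqref{Milnor}. It is compatible with conjugation, and it makes restriction the transpose of corestriction.

\subsection{The building.}\label{building}
Let $\mB$ be the barycentric subdivision of the Bruhat--Tits building of $\bG^{\ad}$. The group $G/Z$ acts properly on it with finitely many orbits of simplices. Thus the chain complex $C_\bullet(\mB)$ is a finite resolution of $k$ by finite sums of representations $k[(G/Z)/K]$ with $K$ compact open. Compact $p$-adic Lie groups have finite-dimensional cohomology in each degree, and have finite $p$-cohomological dimension if they contain no element of order $p$ \cite{Lazard,Serre}. It follows that each $H^i(G/Z,k)$ is finite-dimensional, and that $G/Z$ has finite cohomological dimension on smooth representations if it has no element of order $p$.

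We will also use the equivariant compactification $\overline\mB=\mB\sqcup\partial\mB$ whose boundary is the Tits building with its compact topology \cite[Section~5]{BS}. The boundary has a finite filtration by closed invariant subsets, with successive differences
\[
(\bG^{\ad}/\bP)(F)\times\bR^{a(\bP)-1}.
\]
Here $\bP$ runs over the standard proper parabolic $F$-subgroups, $a(\bP)$ is the split rank of the centre of the Levi quotient, and the action on the second factor is trivial.

\subsection{Distributions.}\label{distributions}
Let $\omega$ be the forgetful functor from $\mA$ to vector spaces. Let $\mD$ be its endomorphism ring, with the topology of pointwise convergence. This is a topological $\Gamma$-module under conjugation. Put
\[
P_n=k[G]\otimes_{k[\tilde U_n]}\zeta,\qquad [g]_n=g\otimes1.
\]
Then $\Hom_G(P_n,V)=V^{U_n}$, so $\omega=\varinjlim\Hom_G(P_n,-)$ and $\mD=\varprojlim P_n$. The space $P_n$ is a direct sum of lines indexed by $\Gamma/U_n$. The conjugation action of $U$ descends to $P_n$, where it is given by $[g]_n\mapsto[ugu^{-1}]_n$.

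Let $\mD_Z\subset\mD$ be the closed span of $Z$. It equals $k$ if $Z_0=Z$, and $\widehat{k[Z]}$ if $Z_0=1$. Let $Q_n$ be the quotient of $P_n$ by the span of the $[z]_n$ for $z\in Z$, and let $\mQ=\varprojlim Q_n$. All transition maps are surjective, so the sequence
\begin{equation}\label{sequence}
0\to\mD_Z\to\mD\to\mQ\to0
\end{equation}
is exact and stays exact on continuous cochains. The map $c$ is the one induced by $\mD_Z\to\mD$ under the following isomorphism.

\begin{pp}\label{comparison}
There is a natural isomorphism $HH^*(\mA)\cong H^*(\Gamma,\mD)$.
\end{pp}
\begin{proof}
Let $\mI$ be the category of injective objects of $\mA$ (we handle its size with universes, as in \cite{LV}). Write $CH^\bullet(B)$ for the Hochschild complex of $\mI$ with coefficients in a bimodule $B$. It is exact in $B$, and it computes $HH^*(\mA)$ when $B(I,J)=\Hom_G(I,J)$.

The construction in lemma~\ref{smoothvectors} applies to $J\in\mA$, with $G$ acting diagonally on $C(\Gamma^{m+1},J)$. It gives a functorial injective resolution $R^\bullet(J)$ in $\mA$. As in \eqref{cofree}, put
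\[
B^m(I,J)=\Hom_G(I,R^m(J))=\Hom_k(I,C(\Gamma^m,J)).
\]
The objects of $\mI$ are injective, so $B^\bullet$ resolves the bimodule $\Hom_G(-,-)$. Hence the double complex $CH^\bullet(B^\bullet)$ computes $HH^*(\mA)$.

Fix $m$ and let $\Psi=C(\Gamma^m,-)$, an exact functor on $\mA$. By the bar resolution, $CH^\bullet(B^m)$ computes $\Ext^*(\omega,\Psi)$ in the category of linear functors from $\mI$ to vector spaces. An injective resolution $P_n\to E^\bullet$ gives a projective resolution $\Hom_G(E^\bullet,-)$ of the functor $\Hom_G(P_n,-)$ on $\mI$. Therefore
\[
\Ext^a(\Hom_G(P_n,-),\Psi)=H^a(\Psi(E^\bullet)),
\]
which is $\Psi(P_n)$ for $a=0$ and zero for $a>0$. The system $\Psi(P_n)$ has surjective transition maps. So $\Ext^a(\omega,\Psi)$ vanishes for $a>0$, and for $a=0$ it is $\varprojlim\Psi(P_n)=C(\Gamma^m,\mD)$. This identification is induced by the maps $\mD\to\Hom_k(J,J)$. They are equivariant for conjugation, so the remaining differential is that of group cohomology.
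\end{proof}

\section{Proof of the main theorem.}
By proposition~\ref{comparison} and \eqref{sequence}, the theorem is mainly a statement about $H^*(\Gamma,\mQ)$. We first show that it vanishes below degree $r$, and then construct classes in degrees $r$ and $d$. If $\bG$ is a torus then $\mQ=0$, so we assume that it is not.

\subsection{Limits of graphs.}
Let $\bH$ be a simple adjoint group over an algebraically closed field of characteristic zero, with Lie algebra $\fg$. Let $\mX$ be the closure, in the Grassmannian of $\fg\oplus\fg$, of the set of graphs of the automorphisms $\Ad(g)$. Let $\fd\in\mX$ be the diagonal.

\begin{lemma}\label{graphs}
If $\fl\in\mX$ and $\fl\neq\fd$, then the codimension of $\fl\cap\fd$ in $\fd$ is at least the number attached to the type of $\bH$ in \eqref{table}.
\end{lemma}
\begin{proof}
The variety $\mX$ is the wonderful compactification of $\bH$ \cite{DP}. The graphs form an affine open subvariety isomorphic to $\bH$, and the points of the boundary are the subspaces
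\begin{equation}\label{boundary}
\{(X+Y,\ \Ad(w)(X+Y^-)):X\in\fm,\ Y\in\fn,\ Y^-\in\fn^-\}.
\end{equation}
Here $w\in\bH$, and $\bP,\bP^-$ are opposite proper parabolic subgroups with common Levi subgroup $\bM$ and Lie algebras $\fm\oplus\fn$, $\fm\oplus\fn^-$. Put $\bP'=w\bP^-w^{-1}$. Modifying the data by elements of the unipotent radicals, we can make $\bM$ and $w\bM w^{-1}$ any prescribed Levi subgroups of $\bP$ and $\bP'$ without changing \eqref{boundary}.

The function $\dim(\fl\cap\fd)$ is upper semicontinuous and invariant under the diagonal action of $\bH$. The closure of the orbit of $\fl$ meets the boundary: a nontrivial conjugacy class has positive dimension, so its closure in $\mX$ cannot lie in an affine variety. By Borel's fixed point theorem we may therefore assume that $\fl$ has the form \eqref{boundary} and is fixed by a Borel subgroup. This Borel subgroup lies in $\bP$ and $\bP'$. Choose a maximal torus $\bT$ in it, and arrange that $\bM$ and $w\bM w^{-1}$ contain $\bT$.

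As $\fl$ is fixed by $\bT$, the map $\Ad(w):\fm\to\Ad(w)\fm$ commutes with $\Ad(\bT)$. It therefore preserves $\Lie\bT$ and each root space of $\fm$. Hence $w\bM w^{-1}=\bM$ and $\bP'=\bP$, and $w$ defines an element of the Weyl group which fixes every root of $\bM$. This element is nontrivial, since it takes $\bP^-$ to $\bP$. Now $\fl\cap\fd$ is identified with $\fm^w\oplus\fn$. Since $w$ acts nontrivially on $\Lie\bT$, its codimension is at least $\dim\fn+1$.

The subgroup of the Weyl group fixing the roots of $\bM$ is generated by the reflections it contains \cite[Chapter~V, Section~3.3]{Bourbaki}. So some root $\delta$ is orthogonal to all roots of $\bM$, and $\dim\fn$ is at least the number $\nu(\delta)$ of positive roots not orthogonal to $\delta$. This number is $2l-1$ in type $A_l$. It is $2l-1$ or $4l-5$ in types $B_l$ and $C_l$ with $l\geq2$, and $4l-7$ in type $D_l$. In types $E_6,E_7,E_8,F_4,G_2$ it is $21,33,57,15,5$ respectively. The lemma follows.
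\end{proof}

When $\fl$ is the graph of $\Ad(g)$, the codimension in the lemma is the dimension of the conjugacy class of $g$. The bound is attained by a long root element, except in type $B_l$, where it is attained by the negative of a reflection. For $g\in D^\times\setminus F_j^\times$, with $D$ a division algebra of degree $e$, the corresponding codimension is $e^2-e^2/[F_j(g):F_j]$. Its least value is $e^2(1-1/q)$. This justifies the description of $r$ in the introduction.

For $g\in\Gamma$, choose bases $(e_i)$ and $(f_i)$ of $L$ such that
\[
(\Ad(g^{-1})-1)e_i=p^{a_i}f_i,\qquad a_i=a_i(g)\in\bZ\cup\{\infty\},\quad 1\leq i\leq d.
\]

\begin{lemma}\label{divisors}
For every $n\geq0$ there is $m>n$ with the following property. If $g\in\Gamma$ does not lie in $(Z/Z_0)U_n$, then at least $r$ of the $a_i(g)$ are less than $m$.
\end{lemma}
\begin{proof}
Otherwise, for each $m>n$ there are $g_m\notin(Z/Z_0)U_n$ and $d-r+1$ vectors, forming part of a basis of $L$, which $\Ad(g_m^{-1})-1$ sends into $p^mL$. Pass to a subsequence along which these vectors converge. We can also assume that, for each $j$, the graph of $\Ad(g_m^{-1})$ on $\Lie\bG_j$ converges to an $F_j$-subspace $\fl_j$. The limit vectors are linearly independent, and $\Ad(g_m)$ is trivial on the centre of $\Lie\Gamma$. Writing $\fd_j$ for the diagonal, we obtain
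\[
\sum_j[F_j:\bQ_p]\dim_{F_j}\bigl(\fd_j/(\fl_j\cap\fd_j)\bigr)\leq r-1.
\]
If $\bG_j$ is isotropic, lemma~\ref{graphs} forces $\fl_j=\fd_j$. If it is anisotropic then $\bG_j(F_j)$ is compact, so $\fl_j$ is a graph, and the computation for division algebras above gives $\fl_j=\fd_j$ again. Thus $\Ad(g_m)\to1$, and so $g_m\to1$ in $G/Z$. This is a contradiction.
\end{proof}

\subsection{Vanishing below degree $r$.}
Let $S_n(g)\subset U$ be the stabilizer of $gU_n\in\Gamma/U_n$ under conjugation, and put
\[
L_n(g)=\{X\in L:\Ad(g^{-1})X-X\in p^nL\}.
\]
An element $u\in U$ lies in $S_n(g)$ if and only if $g^{-1}ug\in U_nu$. By the description of cosets in section~\ref{uniform}, this gives $S_n(g)=\exp L_n(g)$. Writing $A=\Ad(g^{-1})$, for $X,Y\in L_n(g)$ we have $[X,Y]\in p^2L$ and
\[
A[X,Y]-[X,Y]=[AX-X,AY]+[X,AY-Y]\in p^{n+2}L.
\]
So $[L_n(g),L_n(g)]\subset p^2L_n(g)$, and \eqref{exterior} applies to $S_n(g)$.

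\begin{pp}\label{vanishing}
For $i<r$ we have $H^i(U,\mQ)=0$, and $H^r(U,\mQ)=\varprojlim H^r(U,Q_n)$. Consequently, for every open subgroup $K\subset\Gamma$ we have $H^i(K,\mQ)=0$ for $i<r$, and $H^r(K,\mQ)=\mH^r(\mQ)^K$.
\end{pp}
\begin{proof}
Fix $n$, take $m$ as in lemma~\ref{divisors}, and let $i<r$. We claim that $H^i(U,Q_m)\to H^i(U,Q_n)$ is zero. By \eqref{Milnor} this implies the first assertion. The second then follows from lemma~\ref{smoothvectors}, because the first holds for every $U_j$.

The pro-$p$ group $S_m(g)$ acts trivially on the line in $P_m$ indexed by $gU_m$. Hence $Q_m$ is a direct sum of permutation modules $k[U/S_m(g)]$. Such a summand maps to zero in $Q_n$ if $g\in(Z/Z_0)U_n$. Otherwise it maps onto the summand $k[U/S_n(g)]$ in the natural way, and the induced map on cohomology is
\[
\cores:H^i(S_m(g),k)\to H^i(S_n(g),k).
\]
In the basis $(e_j)$ chosen above,
\[
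L_n(g)=\bigoplus_jp^{\max(0,n-a_j)}\bZ_pe_j,
\]
and similarly for $m$. The exponent of $p$ increases strictly from $n$ to $m$ whenever $a_j<m$. So the map $L_m(g)/p\to L_n(g)/p$ has rank at most $d-r$. By \eqref{exterior}, restriction from $S_n(g)$ to $S_m(g)$ vanishes in degree $d-i>d-r$. For $x\in H^i(S_m(g),k)$ and $y\in H^{d-i}(S_n(g),k)$ we therefore have
\[
\cores(x)\cup y=\cores(x\cup\res y)=0.
\]
The product pairing on an exterior algebra is perfect, so $\cores(x)=0$.
\end{proof}

\subsection{Orbital classes.}
From here until section~\ref{endofproof} we take $Z_0=Z$. Let $\mC$ be the space of locally constant functions $f:G\to k$, compactly supported modulo $Z$, such that $f(1)=0$ and $f(zg)=\zeta(z)f(g)$ for $z\in Z$. It is a smooth $\Gamma$-representation under conjugation. It is the union of the $U$-stable subspaces
\[
\mC_n=\{f\in\mC:f(gu)=\zeta(u)f(g)\text{ for all }u\in\tilde U_n\}.
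\]
The pairings $\langle[g]_n,f\rangle=f(g)$ define a continuous equivariant injection $\mQ\to\mC^*$.

Both $Q_n$ and $\mC_n$ are direct sums, indexed by the nontrivial $U$-orbits in $\Gamma/U_n$, of finite-dimensional modules which are dual to each other. We call a functional on $H^{d-r}(U,\mC_n)$ \emph{finitely supported} if it vanishes on all but finitely many of the resulting summands. By \eqref{PD}, $H^r(U,Q_n)$ is exactly the space of finitely supported functionals.

\begin{lemma}\label{criterion}
Let $\xi\in H^r(\Gamma,\mC^*)$, and view $\xi|_U$ as a functional on $H^{d-r}(U,\mC)$. Assume that it induces a finitely supported functional on $H^{d-r}(U,\mC_n)$ for every $n$. Then some class in $H^r(\Gamma,\mQ)$ has image $\xi|_U$ in $H^r(U,\mC^*)$.
\end{lemma}
\begin{proof}
By proposition~\ref{vanishing}, $H^r(U,\mQ)=\varprojlim H^r(U,Q_n)$. This injects into
\[
H^r(U,\mC^*)=\varprojlim H^{d-r}(U,\mC_n)^*,
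\]
and by assumption $\xi|_U$ is the image of a class $\xi'$. The same injectivity holds for every $U_j$, so $\mH^r(\mQ)\to\mH^r(\mC^*)$ is injective. The image of $\xi'$ in $\mH^r(\mC^*)$ is $\Gamma$-invariant. Hence $\xi'$ lies in $\mH^r(\mQ)^\Gamma=H^r(\Gamma,\mQ)$.
\end{proof}

Let $\gamma\in G$ have nontrivial semisimple image in $\Gamma$, and let $H$ be the centralizer of this image. We call $\gamma$ \emph{good} if $H$ fixes $\gamma$ and is open in the group of $F$-points of a connected reductive group. In that case put $h=\dim H$ and $Y=\Gamma/H$. The space $Y$ is identified with a closed conjugacy class in $\Gamma$, and there is an equivariant map
\[
\rho_\gamma:\mC\to C_c^\infty(Y),\qquad(\rho_\gamma f)(xH)=f(x\gamma x^{-1}).
\]
For a torsion-free compact open $K\subset\Gamma$, Shapiro's lemma gives
\begin{equation}\label{Shapiro}
H^i(K,C_c^\infty(Y))=\bigoplus_{x\in K\backslash\Gamma/H}H^i(K\cap xHx^{-1},k).
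\end{equation}
Fix traces for $H$ as in section~\ref{duality} and transport them to its conjugates. Their sum is a functional $\tau_K$ on $H^h(K,C_c^\infty(Y))$.

\begin{lemma}\label{Thom}
There is a class $\theta\in H^{d-h}(\Gamma,C_c^\infty(Y)^*)$ whose restriction to each such $K$ corresponds to $\tau_K$ under \eqref{PD}.
\end{lemma}
\begin{proof}
The group \eqref{Shapiro} vanishes for $i>h$, so $\mH^b(C_c^\infty(Y)^*)=0$ for $b<d-h$. By the double coset formula, corestriction from $K'\subset K$ is given on the summands of \eqref{Shapiro} by corestriction from $K'\cap xHx^{-1}$ to $K\cap xHx^{-1}$. Hence $\tau_K\circ\cores=\tau_{K'}$. The $\tau_K$ are also compatible with conjugation by $\Gamma$. So they define a $\Gamma$-invariant element of $\mH^{d-h}(C_c^\infty(Y)^*)$, and lemma~\ref{smoothvectors} applies.
\end{proof}

\begin{lemma}\label{separation}
Let $\gamma_1,\ldots,\gamma_s$ be good elements whose classes $Y_1,\ldots,Y_s\subset\Gamma$ are distinct. For every torsion-free compact open $K$ and every $i$, the map
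\[
\textstyle\sum_j\rho_{\gamma_j}^*:\bigoplus_jH^i(K,C_c^\infty(Y_j)^*)\to H^i(K,\mC^*)
\]
is injective.
\end{lemma}
\begin{proof}
By \eqref{PD} we must show that $H^*(K,\mC)\to\bigoplus_jH^*(K,C_c^\infty(Y_j))$ is surjective. The target is the sum of the $H^*(K,C^\infty(\Omega))$, over the $K$-orbits $\Omega$ in $\bigcup Y_j$. Fix $\Omega$. It is compact, and its complement in $\{1\}\cup\bigcup Y_j$ is closed in $\Gamma$. Let $X$ run over the $K$-stable compact open neighbourhoods of $\Omega$ which avoid this complement, and let $\mC(X)\subset\mC$ be the functions supported over $X$. Then $C^\infty(\Omega)=\varinjlim_X\mC(X)$. So each class in $H^*(K,C^\infty(\Omega))$ lifts to some $H^*(K,\mC(X))$, and the lift vanishes on all the other orbits.
\end{proof}

\subsection{Classes in degree $r$.}

\begin{pp}\label{degreer}
Under the hypothesis of theorem~\ref{maintheorem}(2), $H^r(\Gamma,\mQ)$ has uncountable dimension.
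\end{pp}
\begin{proof}
Let $\bG_1$ be the factor in the hypothesis. Then $\bG_1(F_1)=D^\times/F_1^\times$, where $D$ is a division algebra of degree $e$, or $D=M_2(F_1)$ and $e=2$. Choose a field $E\subset D$ whose degree over $F_1$ is the least prime factor of $e$. Let $E^1\subset E^\times$ be the elements of reduced norm one. The simply connected cover gives a $\Gamma$-equivariant homomorphism $\SL_1(D)\to G$, which we omit from the notation.

Let $\gamma\in E^1$ have infinite order. Then $\gamma^e\notin F_1$, so $\gamma^e$ generates $E$. If $a\in D^\times$ and $a\gamma a^{-1}=z\gamma$ with $z\in F_1^\times$, then $z^e=1$, and so $a$ centralizes $E$. It follows that $\gamma$ is good, and that $H$ consists of the elements of $\Gamma$ whose component in $\bG_1(F_1)$ centralizes $E$. In particular $H$ does not depend on $\gamma$, and $d-h=r$. Put $O_\gamma=\rho_\gamma^*\theta\in H^r(\Gamma,\mC^*)$.

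Fix $\gamma$. We will show that $O_{\gamma'}-O_\gamma$ satisfies the hypothesis of lemma~\ref{criterion} for all $\gamma'\in E^1$ of infinite order close enough to $\gamma$. These $\gamma'$ lie in uncountably many conjugacy classes of $\Gamma$, so the proposition will follow from lemma~\ref{separation}.

Write $\gamma_x=x\gamma x^{-1}$ and $H_x=U\cap xHx^{-1}$, and let $\ev_g$ denote evaluation at $g\in G$. For $\eta\in H^h(U,\mC_n)$ we have
\begin{equation}\label{orbital}
O_\gamma(\eta)=\sum_{x\in U\backslash\Gamma/H}\tr_{H_x}\bigl(\ev_{\gamma_x}\res_{H_x}\eta\bigr).
\end{equation}
Each term is a finitely supported functional. If $D$ is a division algebra then $Y$ is compact, the sum is finite, and we are done. So let $D=M_2(F_1)$. It suffices to show, for each $n$, that all but finitely many terms of \eqref{orbital} are the same for $\gamma$ and $\gamma'$.

\emph{The two conjugacy classes merge at infinity.} Write the component of $x$ in $\PGL_2(F_1)$ as $k_1tk_2$, with $k_1,k_2\in\GL_2(\mathcal{O}_{F_1})$ and $t=\operatorname{diag}(\varpi^s,1)$, where $\varpi$ is a uniformizer and $s\geq0$. Only finitely many double cosets in $U\backslash\Gamma/H$ have a representative with $s$ below a given bound. Let $g=k_2\gamma k_2^{-1}$ and $g'=k_2\gamma'k_2^{-1}$. As $\gamma$ has no eigenvector over $F_1$, the entry $g_{21}$ is nonzero, and it is bounded away from zero as $k_2$ varies. Put
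\[
b=\begin{pmatrix}1&(g_{11}-g'_{11})/g'_{21}\\0&g_{21}/g'_{21}\end{pmatrix}.
\]
Then $b\to1$ as $\gamma'\to\gamma$, uniformly in $k_2$. The matrices $bg'b^{-1}$ and $g$ have determinant one and the same first column. So $bg'b^{-1}=gy$, where $y$ is upper triangular unipotent and stays in a bounded set. Setting $u=k_1tbt^{-1}k_1^{-1}$ and $v=k_1tyt^{-1}k_1^{-1}$, we obtain
\[
u\gamma'_xu^{-1}=\gamma_xv.
\]
Conjugation by $t$ contracts upper triangular unipotent matrices. Hence, if $\gamma'$ is close enough to $\gamma$, the image of $u$ in $\PGL_2(F_1)$ lies in $U$ for all $x$. This condition on $\gamma'$ does not involve $n$. Moreover $v\to1$ in $\SL_2(F_1)$ as $s\to\infty$. Thus for all but finitely many double cosets we have $v\in\tilde U_n$ and $\zeta(v)=1$.

\emph{The corresponding terms agree.} Fix such an $x$, and let $S=S_n(\gamma_x)$. On $\mC_n$ we have $\ev_{u\gamma'_xu^{-1}}=\ev_{\gamma_x}$, and this functional is $S$-invariant. Put $\eta'=\ev_{\gamma_x}\res_S\eta\in H^h(S,k)$. The group $S$ contains both $H_x$ and $uH_xu^{-1}$. Since $u$ acts trivially on the cohomology of $U$, the two terms are the traces of the pullbacks of $\eta'$ along two homomorphisms $H_x\to S$, namely the inclusion and conjugation by $u$.

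Let $\exp X\in H_x$ with $X\in L$, and put $X'=\Ad(u)X$. Then $X'-X\in pL$. Since $\gamma_x$ fixes $X$ and $\gamma_xv$ fixes $X'$, we also have
\[
(\Ad(\gamma_x^{-1})-1)(X'-X)=(\Ad(v)-1)X'\in p^{n+1}L.
\]
So $X'-X\in pL_n(\gamma_x)$. By \eqref{exterior} the two homomorphisms induce the same map on $H^1(S,k)$, and therefore on all of $H^*(S,k)$.
\end{proof}

\subsection{Classes in degree $d$.}
Choose an anisotropic maximal torus $\bT$ of $\bG^{\ad}$ \cite[Theorem~6.21]{PR}. Put $T=\Gamma\cap\bT(F)$, $h=\dim T$ and $Y=\Gamma/T$. The group $T$ is compact and abelian, so $T=T_0\times\Delta$ with $T_0\cong\bZ_p^h$ and $\Delta$ finite. Let $\alpha\in H^h(T,k)$ be inflated from a nonzero class in $H^h(T/\Delta,k)$. Then $\alpha|_{T_0}\neq0$.

\begin{lemma}\label{compactsupport}
There is $\beta\in H^h(\Gamma,C_c^\infty(Y))$ whose restriction to $T$, followed by evaluation at the base point of $Y$, is $\alpha$.
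\end{lemma}
\begin{proof}
For a locally compact space $X$ with a continuous action of $T$, write $H^*_{T,c}(X)$ for equivariant sheaf cohomology with compact supports and coefficients in $k$. It can be defined as $\varinjlim H^*_{T/T',c}(T'\backslash X)$ over the open subgroups $T'$. We use the same notation for $T/\Delta$.

We first show that $H^h_{T/\Delta,c}(\Delta\backslash\partial\mB)=0$. By the filtration in section~\ref{building}, it is enough to prove that
\[
H^{h-a+1}(T/\Delta,C^\infty(X))=0,\qquad\text{where }X=\Delta\backslash(\bG^{\ad}/\bP)(F)\text{ and }a=a(\bP).
\]
Let $\bP'$ be a conjugate of $\bP$ over $F$. The anisotropic torus $(\bT\cap\bP')^\circ$ embeds in the Levi quotient of $\bP'$, where it has finite intersection with the maximal split central torus. Hence $\dim(T\cap\bP'(F))\leq h-a$. So every stabilizer of $T/\Delta$ on $X$ is isomorphic to $\bZ_p^j$ with $j\leq h-a$. By Shapiro's lemma, a class of degree $h-a+1$ vanishes on each orbit, and hence on an invariant open and closed neighbourhood of each orbit. As $X$ is profinite, the class is zero.

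It follows that the pullback of $\alpha$ to $\overline\mB$ vanishes on $\partial\mB$. It therefore comes from a class in
\[
H^h_{T,c}(\mB)=H^h(T,C_c^\bullet(\mB)).
\]
The compact group $T$ fixes a vertex $o$ of $\mB$, and this class restricts to $\alpha$ at $o$. Let $J^\bullet$ be an injective resolution of $k$ by smooth $T$-representations. The class is represented by a $T$-equivariant chain map $\phi:C_\bullet(\mB)\to J^\bullet[h]$ which vanishes on all but finitely many simplices. Since $\Gamma$ acts properly on $\mB$, the formula $\sigma\mapsto(g\mapsto\phi(g\sigma))$ defines a $\Gamma$-equivariant chain map
\[
C_\bullet(\mB)\to\cInd_T^\Gamma J^\bullet[h].
\]
Its source resolves $k$, and $\cInd_T^\Gamma J^\bullet$ resolves $C_c^\infty(Y)$. So it defines a class $\beta$. Restricting to $T$ and evaluating at the base point recovers $\phi$. The inclusion of $o$ is a $T$-equivariant quasi-isomorphism $k\to C_\bullet(\mB)$, so $\phi$ represents $\alpha$.
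\end{proof}

\begin{pp}\label{degreed}
The space $H^d(\Gamma,\mQ)$ has uncountable dimension.
\end{pp}
\begin{proof}
Let $\gamma\in G$ map to an element of $T$ whose centralizer in $\bG^{\ad}$ is $\bT$. The preimage of $\bT$ in $\bG$ is commutative, so $\gamma$ is good with $H=T$. Such elements lie in uncountably many conjugacy classes of $\Gamma$. Consider the equivariant pairing
\[
C_c^\infty(Y)\times C_c^\infty(Y)^*\to\mC^*,\qquad(f,\mu)\mapsto\rho_\gamma^*(f\mu).
\]
For fixed $f$ and $n$, the restriction of $\rho_\gamma^*(f\mu)$ to $\mC_n$ lies in a finite-dimensional subspace of $Q_n$ independent of $\mu$, and it depends continuously on $\mu$. So the pairing takes values in $\mQ$ and is continuous for the topology of $\mQ$. The cup product of $\beta$ with the class $\theta$ of lemma~\ref{Thom} thus defines $\xi_\gamma\in H^d(\Gamma,\mQ)$.

There is a torsion-free compact open subgroup $K$ containing $T_0$. Indeed, $T_0$ normalizes a decreasing basis $(K_j)$ of open pro-$p$ subgroups of $\Gamma$. The elements of order $p$ in $T_0K_1$ form a compact set disjoint from $T_0$, so we can take $K=T_0K_j$ for large $j$. Then $K\cap T=T_0$.

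The image of $\xi_\gamma$ in $H^d(K,\mC^*)$ is obtained by applying $\rho_\gamma^*$ to
\[
(\beta\cup\theta)|_K\in H^d(K,C_c^\infty(Y)^*)=H^0(K,C_c^\infty(Y))^*.
\]
The value of this functional on the characteristic function $f$ of the orbit $K/T_0$ is
\[
\pm\tau_K(f\beta|_K)=\pm\tr_{T_0}(\alpha|_{T_0})\neq0.
\]
By lemma~\ref{separation}, the $\xi_\gamma$ attached to distinct conjugacy classes are linearly independent.
\end{proof}

\subsection{End of proof.}\label{endofproof}
By proposition~\ref{comparison} and \eqref{sequence} there is an exact sequence
\[
H^{i-1}(\Gamma,\mQ)\to H^i(\Gamma,\mD_Z)\xrightarrow{\ c\ }HH^i(\mA)\to H^i(\Gamma,\mQ)\to H^{i+1}(\Gamma,\mD_Z).
\]
Proposition~\ref{vanishing} now gives part (1) of theorem~\ref{maintheorem}, for both choices of $Z_0$.

Take $Z_0=Z$. Then $\mD_Z=k$, and the last term of the sequence is finite-dimensional by section~\ref{building}. So parts (2) and (3) follow from propositions~\ref{degreer} and~\ref{degreed}.

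Finally, assume that $\Gamma$ has no element of order $p$. Each $U_j$ has cohomological dimension $d$, so \eqref{Milnor} gives $\mH^b(\mD)=0$ for $b>d+1$. By section~\ref{building} and the spectral sequence of lemma~\ref{smoothvectors}, $\mZ^i$ vanishes for all large $i$. The ideal $\mZ^{>0}$ is therefore nilpotent, and the quotient by it is $\mZ^0=k$. This proves part (4). \qed

\end{document}
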